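\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{ques}{Question}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Analytic degenerate Herman rings]{Transcendental meromorphic functions with analytic degenerate Herman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

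\begin{abstract}
We prove that an analytic Jordan curve is a degenerate Herman ring of some transcendental meromorphic function if and only if it is an ellipse other than a circle. Every such ellipse occurs with every irrational rotation number. This answers the analytic form of a question of Eremenko for transcendental meromorphic functions and, within this class, solves two problems of Yang. The examples come from the Riemann map of an ellipse. The converse needs no assumption on growth or singular values.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Fatou ended his 1920 memoir \cite{Fat20} by proposing the study of invariant analytic curves. The obvious examples are circles and the invariant curves inside Siegel disks and Herman rings. Azarina proved that non-linear entire functions have no other invariant analytic Jordan curves \cite{Aza89}. For rational maps, Eremenko \cite{Ere12} and M\"uller \cite{Mul15} obtained further examples from semiconjugacies; see also \cite{Sun26}. In the examples of Eremenko and M\"uller the map is not injective on the curve. The injective case leads to the following notion.

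\begin{defi}
Let $f$ be a rational or transcendental meromorphic function. A \emph{degenerate Herman ring} of $f$ is an invariant Jordan curve in the Julia set $J(f)$, on which $f$ is conjugate to an irrational rotation, and which is neither a circle nor a boundary component of a rotation domain.
\end{defi}

Eremenko asked whether such curves exist \cite[Question 1.7]{Ere20}. Yang constructed $C^\infty$ ones for cubic rational maps \cite{Yan22}, and Lim constructed quasicircles passing through critical points \cite{Lim23}. Yang's curves are limits of perturbations. Their rotation numbers are Brjuno, and the method does not reach the analytic category, in which Eremenko first posed the question for rational maps \cite{Ere12}. Yang also asked whether a smooth degenerate Herman ring can have a non-Brjuno rotation number, and whether a transcendental meromorphic function can have one at all \cite[Problems 1 and 3]{Yan22}.

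\subsection{Main results}

An \emph{analytic Jordan curve} is the image of a real-analytic embedding of $\R/\Z$. We answer the following question completely.

\begin{ques}
Which analytic Jordan curves, if any, are degenerate Herman rings of transcendental meromorphic functions, and with which rotation numbers?
\end{ques}

\begin{thmx}\label{thm:A}
Let $\gamma\subset\C$ be an ellipse which is not a circle. For every irrational $\alpha$ there is a transcendental meromorphic function $f$ having $\gamma$ as a degenerate Herman ring with rotation number $\alpha$. For $\alpha$ in a residual set, $f$ can be chosen without critical points on $\gamma$.
\end{thmx}

Theorem \ref{thm:A} solves Problem 3 of \cite{Yan22}, and Problem 1 for transcendental functions. Its proof is short and explicit. Most of the paper is devoted to showing that there are no other curves.

\begin{thmx}\label{thm:B}
Every analytic degenerate Herman ring of a transcendental meromorphic function is an ellipse.
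\end{thmx}

Both proofs depend on the essential singularity. Rational maps are not treated here.

\subsection{Idea of the proofs}

The Riemann map $k$ of the interior of an ellipse extends meromorphically to $\C$, as Schwarz's formula for it shows \cite{Sch69}. The ellipse is also the image of the unit circle $\T$ under a rational map $h$. We take $f=h\circ R\circ k$, where $R$ is a Blaschke product. Obtaining invariant curves from a decomposition of a real map is a suggestion of Eremenko \cite{Ere12}. M\"uller proved that with rational factors it never gives a homeomorphism of a non-circular Jordan curve parametrized in this way \cite{Mul15}.

For Theorem \ref{thm:B} we continue the complexification of $\gamma$ to a Riemann surface $S$, on which $f$ induces a map $F$. Surfaces of this kind appear in \cite{Ere12} and in the work of Buff--Epstein \cite{BE07} and Inou \cite{Ino11} on extending local conjugacies. Since $\gamma\subset J(f)$, the surface $S$ is a sphere or a torus with countably many points removed (\S\ref{sec:complex}). We show that the essential singularity of $f$ lifts to essential singularities of $F$, so that $S$ is compact or is $\C^*$ (\S\ref{sec:poles}). Wiman--Valiron theory excludes $\C^*$ (\S\ref{sec:cyl}), so $\gamma$ is algebraic. Finally, the branches of the reflection in $\gamma$ generate a virtually abelian group of germs at $\infty$, and a theorem of Trofimov on graphs of polynomial growth produces the ellipse (\S\ref{sec:proofs}).

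\section{Complexification and germs at infinity}\label{sec:complex}

\subsection{Maps with countably many singularities}

Holomorphic maps are non-constant unless they arise as limits. Let $\varphi$ be holomorphic outside a closed countable subset of a Riemann surface, with values in a compact Riemann surface. We denote by $\Sing\varphi$ the set of points to which it does not extend holomorphically. For example, $\Sing f=\{\infty\}$.

The isolated points of $\Sing\varphi$ are dense in $\Sing\varphi$. By Picard's theorem, near each of them $\varphi$ takes all values infinitely often, with at most two exceptions, and with none if the target is a torus. Hence $\varphi$ is regular wherever it omits an open set of values. It follows that for two such maps
\begin{equation}\label{eq:sing}
x\notin\Sing(\psi\circ\varphi)\iff x\notin\Sing\varphi\ \text{ and }\ \varphi(x)\notin\Sing\psi .
\end{equation}

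\begin{lem}\label{lem:fill}
Every Riemann surface $X$ is the complement of a closed countable set in a Riemann surface $\widehat X$ such that either
\begin{itemize}
\item $\widehat X$ is a sphere or a torus; or
\item $\widehat X$ is hyperbolic, and closed countable sets are removable for holomorphic maps into $\widehat X$.
\end{itemize}
\end{lem}

\begin{proof}
Fill in punctures one at a time, taking unions at limit ordinals. Riemann surfaces are second countable, so the process stops at a countable stage, with a surface $\widehat X$ that has no punctures. If it is not hyperbolic, it is compact. A holomorphic map from a punctured disk to a hyperbolic surface extends to the center after at most one puncture of the target is filled in \cite{Oht52}. So in the hyperbolic case a closed countable set of non-removable singularities has no isolated point, and is empty.
\end{proof}

For a complex surface $M$, let $\mathcal C(M)$ be the set of germs of irreducible analytic curves in $M$. With local normalizations as charts, it is a disjoint union of Riemann surfaces. Every holomorphic map from a Riemann surface to $M$ has a \emph{unique} holomorphic lift to $\mathcal C(M)$.

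\subsection{The complexification}

From now until the end of \S\ref{sec:cyl}, $f$ is a transcendental meromorphic function with an analytic degenerate Herman ring $\gamma$. Let $D$ be the interior of $\gamma$, and put $\bar f(w):=\overline{f(\bar w)}$.

The function $f$ has a pole in $D$, since otherwise $D$ would be a Siegel disk bounded by $\gamma$. By the argument principle, every point of $D$ has a preimage in $D$. So the prepoles form an infinite set, which is dense in $J(f)$ by Montel's theorem. By Picard's theorem there is a least $n$ for which
\[
B:=f^{-1}(\infty)\cup\dots\cup f^{-n}(\infty)
\]
is infinite. It is the preimage of a finite set, so it is closed and discrete in $\C$. We write $\bar B$ for its complex conjugate.

Complexifying $\{(w,\bar w):w\in\gamma\}$ gives a Jordan curve $\Gamma$ of germs in $\mathcal C(\EC\times\EC)$. Let $S$ be the component containing $\Gamma$, and let $h,h^*:S\to\EC$ be the two coordinates. The map $(w,w')\mapsto(\overline{w'},\overline w)$ induces an antiholomorphic involution $\tau$ of $S$, which fixes $\Gamma$ pointwise and satisfies $h^*=\overline{h\circ\tau}$. Away from the poles of $h$ and $h^*$, the map $(f,\bar f)$ induces a holomorphic map $F$ with values in $S$, and
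\begin{equation}\label{eq:semi}
h\circ F=f\circ h,\qquad h^*\circ F=\bar f\circ h^*,\qquad F\circ\tau=\tau\circ F,\qquad F(\Gamma)=\Gamma .
\end{equation}
Fix a $\tau$-invariant annulus $N\supset\Gamma$ on which $h$ is bounded and injective. The iterates of $F$ cannot be defined and equicontinuous on $N$. Otherwise they would map a smaller neighborhood of $\Gamma$ into $N$, and $\gamma$ would lie in the Fatou set.

\begin{lem}\label{lem:S}
The surface $\widehat S$ is a sphere or a torus, and $E:=\widehat S\setminus S$ equals $\Sing h\cup\Sing h^*$.
\end{lem}

\begin{proof}
If $\widehat S$ were hyperbolic, $F$ would extend to a self-map of $\widehat S$, whose iterates are equicontinuous. If $h$ and $h^*$ both extend to a point $x$, then the lift of $(h,h^*)$ maps a neighborhood of $x$ into $S$. It is the identity outside a countable set, so $x\in S$.
\end{proof}

The involution $\tau$ extends to $\widehat S$. On the sphere its fixed set is exactly $\Gamma$. We put $\Sigma:=\Sing F$, and write $F^n(x)$ only when $x,\dots,F^{n-1}(x)\notin\Sigma$.

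\subsection{Germs preserving the prepoles}

In the coordinate $\xi=\log w$, the germs
\[
g(\xi)=\xi+b(g)+\sum_{k\geq1}a_ke^{-k\xi/m},\qquad m\geq1,
\]
converging on some right half-plane form a group $\mathcal P$, and $b:\mathcal P\to\C$ is a homomorphism. Let $G\subset\mathcal P$ consist of the germs preserving $\exp^{-1}(B)$ near $\re\xi=+\infty$. It contains $T(\xi):=\xi+2\pi\ii$. Put $G_1:=G\cap\ker b$.

\begin{lem}\label{lem:order}
Suppose that $\psi_1,\psi_2$ have poles at $x$, and that near $x$ the set $\psi_1^{-1}(B)$ equals $\psi_2^{-1}(B)$ or $\psi_2^{-1}(\bar B)$. Then $\log\psi_2=g\circ\log\psi_1$ for some $g\in\mathcal P$.
\end{lem}

\begin{proof}
We must show that the orders $m_1,m_2$ of the poles agree. Let $n(r)$ count the points of $B$ of modulus at most $r$. If $m_1<m_2$, counting the common preimage gives
\[
m_2\,n(cr^{m_2})\leq m_1\,n(Cr^{m_1})+C\leq m_1\,n(cr^{m_2})+C
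\]
for large $r$. Then $n$ is bounded, a contradiction. The case $m_2<m_1$ is the same.
\end{proof}

The conjugation argument in the next proof is the one used by Nakai \cite{Nak94}.

\begin{lem}\label{lem:G}
The group $G$ is virtually abelian. More precisely, one of the following holds:
\begin{enumerate}
\item[(i)] $b$ embeds $G$ in $\ii\R$;
\item[(ii)] $G$ is virtually $\Z^2$;
\item[(iii)] $G$ is virtually $\Z^3$ and $b(G)$ is cyclic. There is a holomorphic function $u$ on a right half-plane, with $u'(\xi)\sim Ce^{\nu\xi}$ and $\nu>0$, such that $G_1$ consists of the maps of the flow of $\partial/\partial u$ with times in a lattice. For every $g\in G$, the function $u\circ g$ is affine in $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $G_1$ contains $g(\xi)=\xi+ae^{-\nu\xi}+\cdots$ with $a\neq0$. In a variable $e^{-\xi/m}$ this is a parabolic germ. Take $x\in\exp^{-1}(B)$ far to the right. Replacing $g$ by $g^{-1}$ if necessary, we may assume that $x$ lies in an attracting petal, with Fatou coordinate $\phi$.

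Let $g'(\xi)=\xi+a'e^{-\nu\xi}+\cdots$ belong to $G_1\setminus\{\id\}$, where $|a'/a|$ is small or zero. For large $n$ the point $g^{-n}g'g^n(x)$ lies in $\exp^{-1}(B)$ and differs from $x$, and its image under $\phi$ tends to $\phi(x)+a'/a$. Since $B$ is discrete, $|a'/a|$ is bounded below. Hence all non-trivial elements of $G_1$ have the same exponent $\nu$, and $g'\mapsto a'$ is an isomorphism onto a discrete subgroup of $\C$.

Conjugation by $g''\in G$ multiplies this subgroup by $e^{-\nu b(g'')}$, which must therefore be a twelfth root of unity. So $b(G)$ is cyclic and $G$ is virtually $G_1\times\Z$. If $G_1$ has rank one, we get (ii). The germs tangent to the identity which commute with a given non-trivial one form either a cyclic group or a holomorphic flow \cite{Eca75,Liv75}. So if $G_1$ has rank two, it lies in a flow normalized by $G$, and we get (iii).

Suppose now that $G_1$ is trivial and (i) fails. Then $G$ is abelian and contains some $g$ with $\re b(g)>0$. The logarithm of the K\oe nigs coordinate of $g$ turns all elements of $G$ into translations. The same conjugation argument shows that $b(G)$ is discrete, and we get (ii).
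\end{proof}

\section{Poles of the complexification}\label{sec:poles}

At a pole of $h$ the function $h\circ F=f\circ h$ has an essential singularity. A priori it could come from a singularity of $h$ at the image point. In this section we show that it always comes from $F$.

\begin{prop}\label{prop:poles}
The functions $h$ and $h^*$ have the same non-empty set $P$ of poles in $S$, and
\begin{equation}\label{eq:share}
h^{-1}(B)=(h^*)^{-1}(\bar B)\quad\text{in }S .
\end{equation}
Every point of $P$ is an essential singularity of $F$. Either $E=\emptyset$, or $S\cong\C^*$ and $\Sing h=E$.
\end{prop}

\subsection{A counting lemma}

Consider a set $Y$ near a point $y$ of a Riemann surface, with no accumulation point other than $y$. In a local coordinate with $z(y)=\infty$, let $n_Y(r)$ count its points with $|z|<r$. Write $Y\preceq Y'$ if $n_Y(r)\leq C\,n_{Y'}(r^C)$ for some $C\geq1$ and all large $r$. This relation is unaffected by finite branched coverings at the base points. The next lemma is a local relative of Clunie's results on the growth of composite functions \cite{Clu70}.

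\begin{lem}\label{lem:count}
Let $\varphi$ map a punctured neighborhood of $x$ holomorphically to a compact Riemann surface. Let $Y$ be an infinite subset of the target with a single accumulation point $y$. If $\varphi^{-1}(Y)$ accumulates at most at $x$ and $\varphi^{-1}(Y)\preceq Y$, then $x\notin\Sing\varphi$.
\end{lem}

\begin{proof}
Suppose that $x\in\Sing\varphi$. The map omits $y$, so the target is a sphere. Take $x=y=\infty$. We may assume that $\varphi$ is holomorphic for $|z|\geq R$, that $\varphi'\neq0$ on $|z|=R$, and that all points of $Y$ have modulus greater than $1+\max_{|z|=R}|\varphi|$.

Let $X_r$ be the set of points of $Y$ having at most $2C$ distinct preimages in $R<|z|<r$. It decreases with $r$, and it contains at least half of the points of $Y$ of modulus less than $r^C$. So the largest modulus $m(r)$ of a point of $X_r\cap\{|w|<r^C\}$ tends to infinity.

\smallskip
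\textit{Claim.} For $r\geq r_0$ there are no $b,b'\in X_r$ with $2|b|\leq|b'|\leq(4r)^C$.
\smallskip

The claim gives $m(2r)<2m(r)$. Hence $2m(r_0)\leq m(r)<4m(r_0)$ for some $r=2^kr_0$. Since $X_r\subset X_{r_0}$, this contradicts the claim for $r_0$. So it suffices to prove the claim.

Suppose that it fails along a sequence $r\to\infty$. Along a subsequence, the functions $(\varphi(rz)-b)/(b'-b)$ omit $0$ and $1$ on a fixed round annulus in $\{1/2<|z|<1\}$. Their maxima on its middle circle exceed every power of $r$. By Montel's theorem and Harnack's inequality, so do their minima. Thus there is a circle $\sigma_r$, of radius between $r/2$ and $r$, on which $\log|\varphi|/\log r\to\infty$ uniformly. By Jensen's formula the winding number $\omega_r$ of $\varphi$ on $\sigma_r$ tends to infinity. Each of $b,b'$ is taken $\omega_r$ times between $|z|=R$ and $\sigma_r$, counting multiplicity. So $\varphi'$ has at least $2\omega_r-4C$ zeros at these preimages.

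Choose a regular level $L$ of $|\varphi|$ between $|b'|$ and $\min_{\sigma_r}|\varphi|$. Let $W$ be the union of $\{|z|\leq R\}$ with the part of $\{|\varphi|<L\}$ inside $\sigma_r$. Its components are Jordan domains, by the maximum principle. On the boundary of each, the winding number of $\varphi'$ is one less than that of $\varphi$. So $\varphi'$ has at most $\omega_r+O(1)$ zeros in $W\cap\{|z|>R\}$, a contradiction.
\end{proof}

We say that a point has \emph{depth} $j\geq0$ if it equals $F^j(p)$ for some pole $p\in\widehat S\setminus\Sing h$ of $h$. We do not assume that the depth is unique.

\begin{cor}\label{cor:depth}
\textup{(a)} If $F^j(x)=F^j(x')$ and $x\notin\Sing h$, then $x'\notin\Sing h$.

\textup{(b)} If an isolated point of $\Sigma$ has depth $j$, then no point has depth $j+1$.
\end{cor}

\begin{proof}
For $j\geq1$ choose an infinite closed discrete set $B_j\subset\C$ as follows. If $\C\cap\Sing f^j$ is bounded, take an unbounded fiber of $f^j$. Otherwise take the last unbounded set in the finite sequence formed by $\C\cap\Sing f^j$ and its successive derived sets in $\C$. In both cases remove a large disk. By \eqref{eq:sing}, whether a large $w$ belongs to $B_j$ can be read off from the germ of $f^j\circ\chi$, for any holomorphic germ $\chi$ with value $w$.

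(a) Choose germs $\chi,\chi'$ with values $x,x'$ and $F^j\circ\chi=F^j\circ\chi'$. By \eqref{eq:semi} it suffices to prove that if $f^j\circ\varphi=f^j\circ\psi$ and $\psi$ is meromorphic, then so is $\varphi$. We use induction on $j$. Suppose that $z$ is an isolated point of $\Sing\varphi$. If $\psi(z)\neq\infty$, then $f\circ\varphi$ is meromorphic at $z$ by induction, contrary to \eqref{eq:sing}. If $\psi(z)=\infty$, then $\varphi^{-1}(B_j)\subset\psi^{-1}(B_j)$ near $z$, contrary to Lemma \ref{lem:count}.

(b) Suppose that $F^j(p)$ is isolated in $\Sigma$ and that $F^{j+1}(p')$ is defined, where $p,p'$ are poles of $h$. Let $Y$ be the image under $F^{j+1}$ of the part of $h^{-1}(B_{j+1})$ near $p'$. We have $h\circ F^{j+1}=f^{j+1}\circ h$ near both poles. So near $p$ the preimage of $Y$ under $F^{j+1}$ lies in $h^{-1}(B_{j+1})$. By Lemma \ref{lem:count}, $F^{j+1}$ is regular at $p$, contrary to \eqref{eq:sing}.
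\end{proof}

\subsection{Proof of Proposition \ref{prop:poles}}

Since prepoles accumulate on $\gamma$, some orbit starting in $N$ reaches a pole of $h$ or $h^*$. The first such point lies in $S$. By symmetry, $h$ has a pole in $S$ on such an orbit.

\medskip
\textbf{Step 1} (Some orbit starting in $N$ meets $\Sigma$). Suppose not. By \eqref{eq:sing}, the image $e$ of the above pole and all its iterates lie in $\Sing h$. The set $X:=\widehat S\setminus\bigcup_nF^n(N)$ contains $\Sigma$, is backward invariant, and is $\tau$-invariant. By Montel's theorem, either $X=\emptyset$, or $\widehat S$ is a sphere and $X$ consists of two points.

If $X=\emptyset$, then $N,\dots,F^n(N)$ cover $\widehat S$ for some $n$. So $F^k(x)=F^k(F^{n-k}(e))$ for some $x\in N$ and $k\leq n$, contrary to Corollary \ref{cor:depth}(a).

Otherwise we may take $X=\{0,\infty\}$ and $\Gamma=\T$, and $F$ is a self-map of $\C^*$. By Corollary \ref{cor:depth}(a), the functions $F^n/F^n(e)$ omit $0,1,\infty$ on $\C^*\setminus\Sing h$, so they form a normal family there. They equal $1$ at $e$, so by the maximum principle no limit is identically $0$ or $\infty$. Since $|F^n|=1$ on $\T$, the numbers $|F^n(e)|^{\pm1}$ are bounded. Hence $(F^n)$ is normal on $N$, a contradiction.

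\medskip
\textbf{Step 2} (The poles agree). If $x\in S$ and $F^n(x)\in\Sigma$, then \eqref{eq:sing} shows that $f^i(h(x))=\infty$ for some $0\leq i\leq n$. So $F^n(x)$ has depth $n-i$. By Step 1, some isolated point of $\Sigma$ has a depth $d$. By Corollary \ref{cor:depth}(b), $d$ is the largest depth of any point, and it is the only possible depth of an isolated point of $\Sigma$. By symmetry the same holds for $h^*$, with the same $d$.

Let $p\in S$ be a pole of $h$. Its orbit enters $\Sigma$ at a time $k\leq d$. The point $F^k(p)$ is isolated in $\Sigma$, since otherwise there would be isolated points of $\Sigma$ nearby with depth less than $k$. So $k=d$. The depth of $F^d(p)$ for $h^*$ is also $d$, and therefore $h^*(p)=\infty$. Thus $h$ and $h^*$ have the same poles in $S$, and \eqref{eq:share} follows from \eqref{eq:semi}.

By Lemma \ref{lem:order}, near $p\in P$ we have $\log h^*=\sigma_p\circ\log h$ with $\sigma_p\in\mathcal P$. Points of $S$ are germs, so the double coset $\langle T\rangle\sigma_p\langle T\rangle$ determines $p$.

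\medskip
\textbf{Step 3} (Reduction of $d\geq1$ to a lattice). Suppose that $d\geq1$. Fix $p\in P$ and put $e:=F(p)\in E$. By Corollary \ref{cor:depth}(a), for $h$ and for $h^*$, we have $F^{-1}(e)\subset S$. Hence $F^{-1}(e)\subset P$. Since $\Sigma\neq\emptyset$, at most two fibers of $F$ are finite, and none if $\widehat S$ is a torus.

Suppose that $f$ has finitely many poles. Then each germ in $P$ has finitely many preimage germs under $(f,\bar f)$, so its fiber is finite. Hence $P$ is finite, and $p,\tau(p),e$ all have finite fibers, which is impossible. So $B=f^{-1}(\infty)$. Consequently $P$ accumulates at $e$ and is infinite. We may therefore choose $p$ so that $F^{-1}(e)$ is infinite.

Let $G_0$ and $\bar G_0$ be the stabilizers in $\mathcal P$ of $f\circ\exp$ and $\bar f\circ\exp$. Put $G_0^*:=\sigma_p^{-1}\bar G_0\sigma_p$. Then $G_0$ and $G_0^*$ are isomorphic subgroups of $G$. If $F(y)=e$, choose germs $\chi,\chi'$ with values $p,y$ and $F\circ\chi=F\circ\chi'$. By \eqref{eq:semi} and Lemma \ref{lem:order} we get $\sigma_y\in\bar G_0\sigma_pG_0$. There are infinitely many such $y$, so $\langle T\rangle$ has infinite index in $G_0$.

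Write $F$ near $p$ as a function $\widetilde F$ of $\xi=\log h$. By uniqueness of lifts, $G_0\cap G_0^*$ is the stabilizer of $\widetilde F$. Since $F$ is holomorphic at $p$, this group is cyclic and contains a power of $T$.

In case (i) of Lemma \ref{lem:G} we have $b(G_0^*)=\overline{b(G_0)}=b(G_0)$. Then $G_0=G_0^*$ is cyclic, a contradiction. In case (ii), $G_0$ and $G_0^*$ have finite index in $G$, so their intersection is not cyclic. Hence (iii) holds. The groups $G_0\cap G_1$ and $G_0^*\cap G_1$ are non-trivial, and their intersection is trivial.

\medskip
\textbf{Step 4} (Excluding the lattice). Let $\omega$ and $\omega'$ be the flow times of non-trivial elements of these two groups. Take $\xi_1\in\exp^{-1}(B)$ far to the right with $|\im\xi_1|\leq\pi$, and put $\zeta_1:=u(\xi_1)$. After changing the signs of $\omega,\omega'$, both translations map the half-plane $W:=\{\re(\zeta/\zeta_1)>1/2\}$ into itself. On $W$ define
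\[
(\varphi,\varphi^*):=(h,h^*)\circ\widetilde F\circ u^{-1}.
\]
Then $\omega$ is a period of $\varphi$ and no non-zero multiple of $\omega'$ is. The reverse holds for $\varphi^*$. The two functions have the same poles, among them $\zeta_1$, and $\varphi^{-1}(B)=(\varphi^*)^{-1}(\bar B)$. So these two sets are invariant under both translations. Their union $Y$ is closed and countable.

Put $\varphi_n(\zeta):=\varphi(\zeta+n\omega')$, and $\Theta:=u\circ\log\varphi$ near $\zeta_1$. By Lemma \ref{lem:order}, $\log\varphi_n=g_n\circ\log\varphi$ near $\zeta_1$, with distinct $g_n\in G$. Choosing the logarithms suitably and passing to a subsequence, we may assume that $b(g_n)$ is constant. Then
\begin{equation}\label{eq:flow}
u\circ\log\varphi_n=\lambda\Theta+c_n,
\end{equation}
where $\lambda\neq0$ is fixed, $c_n\to\infty$, and we may assume that $\arg c_n$ converges.

Choose a short segment from $\zeta_1$ to a point $\zeta_2\notin Y$ on which a branch of $\lambda\Theta$ has argument close to this limit. The flow for time $c_n$ is defined along the whole segment, so \eqref{eq:flow} persists there and $\varphi_n(\zeta_2)\to\infty$. The functions $\varphi_n$ omit $B$ on $W\setminus Y$. By Montel's theorem they tend to $\infty$ locally uniformly on this domain.

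Hence \eqref{eq:flow} continues $\Theta$ along every path in $W\setminus Y$. Differentiating it shows that $\log\varphi_n$ varies by $o(1)$ along any fixed path. So $\Theta$ is single-valued on $W\setminus Y$ and has the period $\omega$.

Near $\zeta_1$ we have $\log\varphi^*=\sigma_y\circ\log\varphi$ for some $y\in P$. The same argument, applied to $\varphi^*$ and $u\circ\sigma_y^{-1}$, shows that $\Theta$ also has the period $\omega'$. Now $u$ is injective on disks of a fixed small radius. So \eqref{eq:flow} gives $\varphi_n(\zeta+\omega')=\varphi_n(\zeta)$ for large $n$, a contradiction. Therefore $d=0$, that is, $P\subset\Sigma$.

\medskip
\textbf{Step 5} (The ends). Near a point of $P$ the map $F$ omits $E$. So if $E\neq\emptyset$, then $\widehat S$ is a sphere and $E$ consists of two points exchanged by $\tau$. If $h$ were meromorphic at one of them, so would be $h^*$, by \eqref{eq:share} and Lemma \ref{lem:count}. This contradicts Lemma \ref{lem:S}. \qed

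\section{Compactness of the complexification}\label{sec:cyl}

\begin{prop}\label{prop:compact}
The surface $S$ is compact.
\end{prop}

Suppose not. By Proposition \ref{prop:poles} we may take $S=\C^*$, $\tau(z)=1/\bar z$ and $\Gamma=\T$. Put $H(\zeta):=h(e^\zeta)$, and let $\Lambda$ be the group of maps $\lambda(z)=cz^{\pm1}$ with $h\circ\lambda=h$.

If $H$ had a period outside $\ii\R$, then $H$ and $h^*\circ\exp$ would be elliptic functions with the same poles. Their lattices would be commensurable, and $(h,h^*)$ would be invariant under some $z\mapsto cz$ with $c\neq1$. This contradicts uniqueness of lifts. Since $h$ is injective on $\T$, the period group of $H$ is exactly $2\pi\ii\Z$, and
\begin{equation}\label{eq:Lambda}
\Lambda=\{\id\}\quad\text{or}\quad\Lambda=\{\id,\iota\},\ \text{ where }\iota(z)=c/z,\ |c|\neq1 .
\end{equation}

\subsection{Rescaling lemmas}

The first lemma is the Wiman--Valiron theorem in Macintyre's form (compare \cite{BRS08}), for several functions at once.

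\begin{lem}\label{lem:WV}
Let $u_1,\dots,u_m$ be holomorphic for $R<|z|<\infty$, and not all bounded at $\infty$. There are $z_n\to\infty$, $\rho_n\to\infty$ and $1/2\leq a_n\leq\rho_n^{1/2}$, with $z_n=O(\rho_n)$, such that
\[
u_i(z_ne^{t/a_n})/\rho_n\to c_ie^t
\]
locally uniformly in $\C$, where not all $c_i$ vanish. Moreover, $|u_i(z)|\leq e^2\rho_n$ when $|\log|z/z_n||\leq1/a_n$.
\end{lem}

\begin{proof}
The function $A(x):=\log\max_i\max_{|z|=e^x}|u_i|$ is convex, and $A(x)\geq x-O(1)$. By Borel's growth lemma, for each $n$ there are arbitrarily large $x$ such that $a_n:=A'(x)$ satisfies $a_n\leq e^{A(x)/2}$ and $A'(x+2n/a_n)\leq(1+1/n)a_n$. Put $x_n:=x+n/a_n$ and $\rho_n:=e^{A(x_n)}$. Then $A(x_n+s/a_n)\leq A(x_n)+s+|s|/n$ for $|s|\leq n$. Let $z_n$ be a point where the maximum defining $A(x_n)$ is attained. Along a subsequence the rescaled functions converge to entire functions bounded by $|e^t|$, and one of them has modulus $1$ at $0$.
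\end{proof}

\begin{lem}\label{lem:period}
Suppose that $H\circ u_n=H\circ v_n$, and that $u_n/\rho_n\to c_1e^t$ and $v_n/\rho_n\to c_2e^t$ locally uniformly in $\C$, with $\rho_n\to\infty$ and $c_1c_2\neq0$. Then for large $n$ there are holomorphic maps
\[
\Phi_n(z)=b_nz^{\pm1}(1+o(1))\quad\text{on }\{|\log|z||<\rho_n/4\}
\]
with $h\circ\Phi_n=h$, such that $e^{v_n}=\Phi_n(e^{u_n})$ on an open set. These open sets are uniformly bounded, and on them $e^{u_n}$ covers $\T$ a number of times tending to infinity.
\end{lem}

\begin{proof}
Let $y_n\in2\pi\Z$ be nearest to $\rho_n$, and put $c:=c_2/c_1$. On the disk $|\zeta-\ii y_n|<\rho_n/2$ a branch $\phi_n$ of $v_n\circ u_n^{-1}$ satisfies $H\circ\phi_n=H$, $\phi_n'\to c$ and $\phi_n(\zeta)=c\zeta+o(\rho_n)$. The maps
\[
\delta_n(\zeta):=\phi_n^{-1}\big(\phi_n(\zeta+\ii y_n)+2\pi\ii\big)-\ii y_n
\]
preserve $H$ and converge to $\zeta+2\pi\ii/c$. So $1/c\in\Z$. By symmetry $c\in\Z$, and thus $c=\pm1$.

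Since $H$ is injective on some disk, $\delta_n$ equals its limit for large $n$. Hence $\phi_n(\zeta)-c\zeta$ has the period $2\pi\ii$, and it is $o(\rho_n)$ on $|\re\zeta|<\rho_n/3$. Estimating its Fourier coefficients shows that it is a constant plus $o(1)$ on $|\re\zeta|<\rho_n/4$. Put $\Phi_n(e^\zeta):=e^{\phi_n(\zeta)}$.
\end{proof}

\begin{lem}\label{lem:branches}
Let $\chi,\chi'$ be holomorphic germs at $\infty$ with values in $P$ and $h\circ\chi=h\circ\chi'$. Then $F\circ\chi'=\lambda\circ F\circ\chi$ for some $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Write $F\circ\chi=e^u$ and $F\circ\chi'=e^v$. Each of $u,v$ is an integer multiple of $\log z$ plus an unbounded single-valued function, and $H\circ u=H\circ v$. Apply Lemma \ref{lem:WV} to the single-valued parts. The rescaled functions satisfy $u_n/\rho_n\to c_1e^t$ and $v_n/\rho_n\to c_2e^t$, where by symmetry $c_1\neq0$.

Suppose that $c_2=0$. Fix a disk $\Delta\supset\{|t|\leq1\}$ whose image under $u_n$ contains $\{2\rho_n\leq|\zeta|\leq4\rho_n\}$, and let $d_n=o(\rho_n)$ be the diameter of $v_n(\Delta)$. Fix a finite value $w_0$ taken by $H$. Let $m_n\geq1$ count, with multiplicity and modulo $2\pi\ii$, the solutions of $H=w_0$ in $|\re\zeta|\leq\rho_n$. Then $H\circ u_n=w_0$ has at least $m_n\rho_n/4$ solutions in $\Delta$. On the other hand, $v_n(\Delta)$ lies in this strip and meets each class at most $d_n+1$ times. By Jensen's formula $v_n$ takes each value at most $C\log(\rho_n/d_n)$ times in $\Delta$. So
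\begin{equation}\label{eq:valence}
\rho_n\leq C(d_n+1)\log(\rho_n/d_n).
\end{equation}
On $|z|=|z_n|$ the function $\log|zv'(z)|$ is at most $C\log\rho_n$, and its mean is at least $-C\log\rho_n$. Its maximum on an arc of angle $1/a_n$ is therefore at least $-Ca_n\log\rho_n$. Thus $\log(1/d_n)\leq C\rho_n^{1/2}\log\rho_n$. Together with $d_n=o(\rho_n)$, this contradicts \eqref{eq:valence}.

So Lemma \ref{lem:period} applies. Lift $(e^u,e^v)$ to a component $X$ of $\mathcal C(\C^*\times\C^*)$. The graph of $\Phi_n$ over $\T$ is a Jordan curve $\beta_n\subset X$, which the lift covers more and more often. The lift therefore does not extend to $\infty$, even after a puncture is filled in, and $X$ is not hyperbolic. The first coordinate $z$ has no zeros on $X$ and winds once along $\beta_n$. Hence $X\cong\C^*$ and $\beta_n$ is essential.

Two different curves $\beta_n$ would be disjoint and would bound an annulus with $\log|z|=0$ on its boundary. This is impossible. So all the $\Phi_n$ are restrictions of one map, which must be $z\mapsto bz^{\pm1}$.
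\end{proof}

\subsection{Proof of Proposition \ref{prop:compact}}

Let $h_1$ be the lift of $(h,F):S\setminus P\to\C\times\C^*$. Denote its image by $Z^0$ and the coordinates on $Z^0$ by $(\pi,\kappa)$. Thus
\[
h=\pi\circ h_1,\qquad F=\kappa\circ h_1,\qquad h\circ\kappa=f\circ\pi .
\]
The surface $\widehat Z\supset Z^0$ given by Lemma \ref{lem:fill} is a sphere or a torus, since otherwise $h_1$ would map $\EC$ to a hyperbolic surface. By \eqref{eq:sing}, $h_1$ extends over $P$, and at the points of $h_1(P)$ the function $\pi$ has poles while $\kappa$ is singular. The set $Z:=h_1(S)$ omits at most two points of $\widehat Z$. Distinct sheets of $\pi$ carry distinct germs $\kappa\circ\pi^{-1}$. So by Lemma \ref{lem:branches}, $\pi$ has at most $\#\Lambda$ poles in $Z$, counting multiplicity. In particular $\widehat Z\setminus Z^0$ is finite.

\medskip
\textbf{Case 1} ($\Lambda=\{\id,\iota\}$). By Lemma \ref{lem:branches}, $F\circ\iota$ is $F$ or $\iota\circ F$. The map $q:=\iota\tau\iota\tau$ is $z\mapsto|c|^2z$. It preserves $P$, and $F\circ q$ is $F$ or $q\circ F$. So $F$ is injective on $q^n(\T)$, and $\Gamma_n:=h_1(q^n(\T))$ is a Jordan curve in $Z^0$ on which $\kappa$ is injective.

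Suppose that $F\circ q=F$. Then all $\Gamma_n$ lie in the locally finite graph $\{|\kappa|=1\}$. By the maximum principle, each complementary component of a finite subgraph meets the finite set $\widehat Z\setminus Z^0$. So the graph contains only finitely many Jordan curves, and $\Gamma_n=\Gamma_m$ for some $n\neq m$. Then $h_1\circ q^n=h_1\circ q^m$ on $\T$, contrary to \eqref{eq:Lambda}.

Suppose that $F\circ q=q\circ F$. Then the $\Gamma_n$ are disjoint and essential in $Z^0$, so infinitely many of those with $n>0$ are isotopic. The annuli between them are mapped conformally by $\kappa$ onto round annuli. Their union is a punctured neighborhood of a point $y$ at which $\kappa$ has a zero or a pole. Hence $y\notin Z$. Apply the argument principle to $h_1$ between two of the corresponding circles $q^n(\T)$ and $q^m(\T)$. Since $h_1$ omits $y$, it takes values there only in the annulus between $\Gamma_n$ and $\Gamma_m$. This is impossible, because $P$ has points between the two circles.

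\medskip
\textbf{Case 2} ($\Lambda=\{\id\}$). Now $\pi$ has exactly one pole $o$ in $Z$, and it is simple. Let $k:=\kappa\circ\pi^{-1}$ near $\infty$, using the inverse branch at $o$.

Suppose that $\pi$ is bounded near $\widehat Z\setminus Z$. Then it has degree one, and $h\circ k=f$ globally. Since $\Sing h=\{0,\infty\}$, \eqref{eq:sing} shows that $k$ is entire and has no zeros. But $|k|=1$ on $\gamma$, contrary to the maximum principle. So we may take $\widehat Z=\EC$, with $\infty\notin Z$ and $\pi$ unbounded at $\infty$. The function $H_1:=h_1\circ\exp$ is then entire. We claim that
\begin{equation}\label{eq:K}
h_1\circ\kappa=K\circ\pi\quad\text{for an entire function }K .
\end{equation}

Lift $(\pi,h_1\circ\kappa)$ to $\mathcal C(\C\times\C)$. As above, the image $X$ is a compact surface with finitely many points removed. The function $f$ has infinitely many poles, since near $p\in P$ the map $F$ omits $0,\infty$ and so takes the value $p$ infinitely often. Over each pole of $f$ there is at most one point of $X$, namely the graph of $\pi^{-1}\circ f$ with the branch at $o$. By Picard's theorem the first coordinate on $X$ has no essential singularity, and then it has degree one. This gives $K$, with $\pi\circ K=f$. By \eqref{eq:sing}, $K$ is entire. Note that $K=h_1\circ k$ near $\infty$.

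Near $\infty$ write
\[
\log\kappa(z)=j\log z+u(z),\qquad \log k(w)=j'\log w+\ell(w)+O(1),
\]
where $u$ is single-valued and $\ell$ is entire and non-constant. Apply Lemma \ref{lem:WV} to $u$, $\ell\circ\pi$ and $\pi$, with limits $c_1e^t$, $c_2e^t$ and $c_3e^t$. If $c_3\neq0$ then $c_2\neq0$, so $(c_1,c_2)\neq(0,0)$. Let $u_n$ be the rescaling of $\log\kappa$.

If $c_2=0$, then \eqref{eq:K} bounds $|H_1\circ u_n|$ on compact sets by the maximum of $|H_1|$ on a disk of radius $o(\rho_n)$. This is impossible, since $u_n$ covers the circle $|\zeta|=\rho_n$. So $c_2\neq0$, and the rescalings of $\pi$ tend to $\infty$. They are $O(\rho_n)$, so they have logarithms which are $O(\log\rho_n)$ on compact sets. The rescalings $v_n$ of $\log k\circ\pi$ therefore satisfy $v_n/\rho_n\to c_2e^t$ and $H_1\circ v_n=H_1\circ u_n$. Comparing maxima again gives $c_1\neq0$.

By Lemma \ref{lem:period}, $k\circ\pi=\Phi_n\circ\kappa$ on open sets tending to $\infty$, and $h_1\circ\Phi_n=h_1$. Suppose that $\log|b_n|$ is bounded along a subsequence. Then $\Phi_n\to\id$, since $\Lambda$ is trivial, and hence $\Phi_n=\id$ for large $n$. So points of $Z^0$ near $\infty$ are the same germs as points near $o$, which is absurd.

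Otherwise, along a subsequence, the curves $\Phi_n(\T)$ surround one end of $\C^*$ and tend to it. The function $h_1$ maps each of them onto $h_1(\T)$. By the maximum principle it is bounded at this end, so it has a limit there. This is impossible, since $h_1(\T)$ is not a point. \qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:A}

After an affine change of coordinates, $\gamma=h(\T)$, where
\[
h(z):=\rho z+\frac1{\rho z},\qquad\rho>1 .
\]
The map $h:\C^*\to\C$ is the quotient by $\iota(z):=\rho^{-2}/z$, and it is injective near $\T$. Let $k$ map the interior of $\gamma$ conformally onto the unit disk. Then $K:=k\circ h$ is holomorphic on $\rho^{-2}\leq|z|\leq1$ and has modulus one on both boundary circles. By repeated reflection it extends meromorphically to $\C^*$, with
\[
K\circ\iota=K\quad\text{and}\quad K(\rho^4z)=K(z).
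\]
The first identity shows that $k$ extends meromorphically to $\C$, and the second that it is transcendental. Moreover, $K$ is an orientation-preserving analytic diffeomorphism of $\T$.

Let $R$ be a rational map which restricts to an orientation-preserving homeomorphism of $\T$. For $t\in\R$ put
\[
f_t(w):=h\big(e^{2\pi\ii t}R(k(w))\big),\qquad F_t(z):=e^{2\pi\ii t}R(K(z)).
\]
Then $f_t$ is a transcendental meromorphic function and $f_t\circ h=h\circ F_t$. The rotation number of $F_t|_\T$ is continuous and monotone in $t$ and takes all values. Choose $t=t(\alpha)$ for which it equals $\alpha$. By Yoccoz's theorem \cite{Yoc84}, an analytic circle homeomorphism with irrational rotation number is conjugate to the rotation. So the same is true of $f_t|_\gamma$.

By minimality, $\gamma$ lies either in $J(f_t)$ or in an invariant Fatou component. Orbits on $\gamma$ do not converge, so such a component is a rotation domain \cite[Theorem 6]{Ber93}. Thus $\gamma$ is a degenerate Herman ring unless a rotation domain contains a one-sided neighborhood of $\gamma$.

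Take $R(z)=z^2(z-3)/(1-3z)$. Then $f_t$ has a critical point of local degree three on $\gamma$. It is not injective on any one-sided neighborhood of $\gamma$, which proves the first statement.

Next take $R=\id$, so that $\gamma$ contains no critical point. Let $t_0$ be an endpoint of the interval of parameters with rotation number $p/q$. Then $F_{t_0}^q$ has a fixed point on $\T$, which is isolated because $f_{t_0}^q\neq\id$. By Rouch\'e's theorem, if the irrational $\alpha$ is close enough to $p/q$, then $F_{t(\alpha)}$ has a periodic point as close to $\T$ as we wish. This point is not on $\T$, and its reflection in $\T$ is also periodic. By Baire's theorem, for a residual set of $\alpha$ periodic points accumulate on $\gamma$ from both sides. A rotation domain contains at most one periodic point, so the second statement follows. \qed

\subsection{Proof of Theorem \ref{thm:B}}

We use the following result \cite{Tro85}.

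\begin{thm}[Trofimov]\label{thm:Tro}
Let $\mathcal G$ be a connected, locally finite, vertex-transitive graph of polynomial growth. Its vertices have an $\operatorname{Aut}(\mathcal G)$-invariant partition into finite blocks such that the automorphism group of the quotient graph has finite vertex stabilizers.
\end{thm}

We return to the notation of \S\ref{sec:complex}. By Proposition \ref{prop:compact}, $S$ is a sphere or a torus. Let $\Omega$ be an algebraic closure of its function field, and write $w=h$ and $w^*=h^*$ as elements of $\Omega$. They satisfy an irreducible polynomial equation $Q(w,w^*)=0$. They have the same poles, so each is integral over the ring of polynomials in the other.

\medskip
\textbf{Step 1} (A graph). Take two copies of $\Omega\setminus\C$, and join $v$ in the first to $v^*$ in the second when $Q(v,v^*)=0$. Let $\mathcal G$ be the component containing the edge $(w,w^*)$. It is locally finite, and all its vertices have the same poles as $w$.

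Expand the vertices as Puiseux series at $w=\infty$. By \eqref{eq:share} and Lemma \ref{lem:order}, the vertices at distance $2n$ from $w$ have the form $\exp g(\log w)$, where $g$ is a word of length $n$ in a fixed finite subset of $G$. By Lemma \ref{lem:G}, $\mathcal G$ has polynomial growth.

The $\C$-linear automorphisms of $\Omega$ act on the bipartite graph. The antilinear ones also act, exchanging the two copies, because $Q=0$ is invariant under $\tau$. Any non-constant element is the image of $w$ under an automorphism of either kind. So the group $\mathcal A$ of those automorphisms which preserve $\mathcal G$ is transitive on its vertices.

Take the blocks of Theorem \ref{thm:Tro}, using a single block if $\mathcal G$ is finite, and split each block between the two copies. The permutation group induced by $\mathcal A$ on the new blocks still has finite stabilizers.

\medskip
\textbf{Step 2} (A polynomial maps $\gamma$ to an ellipse). Let $L\subset\Omega$ be generated over $\C$ by the elementary symmetric functions of the blocks. The group $\operatorname{Gal}(\Omega/\C(w))$ fixes the block of $w$, so it acts on $L$ through a finite group $\Delta$. Hence $L$ is the function field of a compact Riemann surface $Y$.

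The symmetric functions of the block of $w$ are polynomials in $w$, and they are not all constant. By L\"uroth's theorem, the fixed field $L\cap\C(w)$ of $\Delta$ is generated by a polynomial $r=r(w)$. The set $\Pi\subset Y$ of poles of $r$ is a single $\Delta$-orbit. It is also the set of poles of all the generators of $L$, so it is $\mathcal A$-invariant.

If $\mathcal G$ is finite, then $L=\C(r)$, so $Y$ is a sphere and $\#\Pi=1$. If $\mathcal G$ is infinite, then $\mathcal A$ induces infinitely many automorphisms of $Y$ preserving $\Pi$. So $Y$ is a sphere and $\#\Pi\leq2$. An antilinear element of $\mathcal A$ sending $w$ to $w^*$ sends $r$ to $r^*:=\bar r(w^*)$. Thus $r^*$ is also the quotient map of $Y$ by a group of order $\#\Delta$, with poles $\Pi$.

If $\#\Pi=1$, then $r$ and $r^*$ are polynomials in a coordinate $y$ on $Y$. If $\Pi=\{0,\infty\}$, then both groups are dihedral, of order $2n$ say, and $r,r^*$ are linear combinations of $1,y^n,y^{-n}$. So the affine curve parametrized by $(r,r^*)$ either has normalization $\C$, or is a smooth conic with two points at infinity.

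The loop $r\circ\gamma$ lifts to the real locus of the normalization. It winds around every point of $r(D)\setminus r(\gamma)$, so this real locus is not a union of disjoint open arcs. Hence the curve is a conic whose real locus is an ellipse. It is not a circle, since $r$ and $r^*$ have the same poles. After composing $r$ with an affine map, we obtain $\rho>1$ and a meromorphic function $U$ on $S$ such that
\begin{equation}\label{eq:U}
r\circ h=U+1/U,\qquad |U|=\rho\ \text{ on }\Gamma .
\end{equation}

\textbf{Step 3} (The genus). Both $U$ and $1/U$ are integral over $\C[w]$, so $U\notin\C(w)$. Let $X$ be the compact surface with function field $\C(w,U)$. It is a double cover of the $w$-sphere, with deck transformation $U\mapsto1/U$. The two points over $\infty$ are the only zero and the only pole of $U$ on $X$. Since $S$ maps onto $X$, the genus of $X$ is $0$ or $1$.

Suppose that it is $1$. Then $dU/U$ has two zeros on $X$, counting multiplicity, and the sum of $\log|U|$ over them vanishes by the deck symmetry. The covering $S\to X$ is unramified, so the mean of $\log|U|$ over the zeros of $dU/U$ on $S$ also vanishes. But $\tau$ permutes these zeros, and $U\cdot\overline{U\circ\tau}=\rho^2$ by \eqref{eq:U}. So the mean is $\log\rho>0$, a contradiction.

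Hence $X$ is a sphere, with a coordinate $V$ such that $U=V^m$. The function $w$ has degree two and has poles at $V=0,\infty$. So $w=aV+a'/V+a''$ with $aa'\neq0$. Since $|V|$ is constant on $\Gamma$, the Jordan curve $\gamma$ is an ellipse. \qed

\section{Conclusion}

\subsection{Infinitely many rings}

A variant of the construction in \S\ref{subsec:A} gives the following.

\begin{cor}
There is a transcendental meromorphic function having infinitely many confocal ellipses as degenerate Herman rings.
\end{cor}

\begin{proof}
In the notation of \S\ref{subsec:A}, the function $\varphi(z):=zK'(z)/K(z)$ is positive on $\T$ and satisfies $\varphi\circ\iota=-\varphi$ and $\varphi(\rho^4z)=\varphi(z)$. For $t>0$ put
\[
F_t(z):=z\,\frac{1+\ii t\varphi(z)}{1-\ii t\varphi(z)} .
\]
This map commutes with $\iota$, so $h\circ F_t=f_t\circ h$ for a meromorphic function $f_t$, which has infinitely many poles. For small $t$ the maps $F_t|_\T$ are diffeomorphisms, strictly increasing in $t$, whose rotation numbers are positive and tend to $0$ with $t$. The Baire argument of \S\ref{subsec:A} gives a parameter with irrational rotation number for which periodic points accumulate on both sides of $\T$. Since $F_t$ commutes with $z\mapsto\rho^4z$, the same holds for each circle $|z|=\rho^{4n}$, $n\geq0$. Their images under $h$ are the required ellipses.
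\end{proof}

\subsection{Some problems}

The injectivity of $f$ on $\gamma$ was used to find prepoles and in Case 1 of the proof of Proposition \ref{prop:compact}.

\begin{prob}
Let $\gamma\subset\C$ be an analytic Jordan curve which is invariant under a transcendental meromorphic function and meets its Julia set. Must $\gamma$ be an ellipse, whatever the dynamics on $\gamma$?
\end{prob}

The rings in Theorem \ref{thm:A} with a prescribed rotation number contain a critical point.

\begin{prob}
Which irrational numbers are rotation numbers of analytic degenerate Herman rings without critical points?
\end{prob}

\end{document}
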